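\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{mclaim}{Claim}{\bfseries}{\itshape}
\newenvironment{claimproof}
{\noindent {\em Proof of Claim:} }
{\hfill $\diamond$ \smallskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Diam}{\mathcal{D}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\td}{{\textup{td}}}
\newcommand{\oS}{\overline{S}}

\title{The Diameter Threshold for Bounded Width: Undecidability and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Diameter Threshold for Bounded Width}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
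Given a finite set $\F$ of forbidden subgraphs, up to which diameter do the remaining graphs have bounded width? We prove that no algorithm answers this question. For every $d\geq 2$, boundedness of treedepth, pathwidth, treewidth or clique-width at diameter~$d$ is undecidable, even if all of $\F$ is fixed except for one forest. Nor can the largest such $d$ be approximated within a factor below $4/3$. In contrast, we show that boundedness of treedepth is decidable for every given radius, so for treedepth the largest $d$ can be computed within a factor of~$2$. Finally, every problem in NP is polynomial-time equivalent to {\sc Independent Set} on the graphs of diameter at most~$2$ that avoid some finite set of subgraphs.
\end{abstract}

\section{Introduction}

Knowing that a graph class has bounded width settles the complexity of many problems at once, by the meta-theorems for treewidth~\cite{Co90} and clique-width~\cite{CMR00}. It is therefore valuable to be able to read off boundedness from the definition of a class.

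For classes with a finite set $\F$ of obstructions this is often possible. A graph is {\it $\F$-subgraph-free} if none of its subgraphs is isomorphic to a member of~$\F$. These graphs have bounded treedepth exactly when $\F$ contains a disjoint union of paths~\cite{NM12}. They have bounded pathwidth, treewidth or clique-width exactly when $\F$ contains a disjoint union of paths and subdivided claws (see~\cite{DP16,JMO25}). For finitely many forbidden induced subgraphs, Lozin and Razgon~\cite{LR22} found an explicit criterion for treewidth, and Hickingbotham~\cite{Hi23} extended it to pathwidth.

\medskip\noindent
{\bf Our Focus.}
Dabrowski, Eagling-Vose, K\"ohler, Ordyniak and Paulusma~\cite{DEKOP25} proposed to determine, for a class of unbounded width, up to which diameter the width stays bounded. Let $\Diam_d(\F)$ be the class of $\F$-subgraph-free graphs of diameter at most~$d$. For a width parameter~$p$, define the {\it diameter threshold}
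\[
d_p(\F)=\sup\{d\geq 0 \mid p \text{ is bounded on } \Diam_d(\F)\}.
\]
Their question concerns sets of obstructions, and they treat a single forbidden subgraph as a first case. We take up the general case:

\medskip\noindent
{\it Can $d_p(\F)$ be determined from the finite set $\F$, exactly or approximately?}

\medskip\noindent
Throughout, $p$ is one of treedepth ($\td$), pathwidth, treewidth and clique-width.

\medskip\noindent
{\bf Our Approach.}
We compare diameter with radius. Let $\Rad_r(\F)$ be the class of $\F$-subgraph-free graphs of radius at most~$r$. Then
\begin{equation}\label{eq:sandwich}
\Diam_r(\F)\subseteq \Rad_r(\F)\subseteq \Diam_{2r}(\F).
\end{equation}
A bound on the radius requires one short path from each vertex to a centre, and the vertices on that path require nothing further. Under a bound on the diameter, the vertices on a required path need short paths of their own. We show that this process can be made to run a Turing machine.

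\medskip\noindent
{\bf Known Results.}
For forbidden minors the answer is known and is the same for all $d\geq 2$. One has to exclude an apex planar graph for treewidth~\cite{Ep00} and clique-width~\cite{DEKOP25}, an apex forest for pathwidth~\cite{DEJMW20}, and an apex linear forest for treedepth~\cite{DEKOP25}. In the last two cases, Claus, Hodor, Joret and Morin~\cite{CHJM26} recently gave bounds that are linear in both the radius and the order of the excluded minor.

For a single forbidden subgraph $F$, boundedness of treedepth is classified in~\cite{DEKOP25} for every $d\geq 4$, and for several families of graphs $F$ when $d\in\{2,3\}$. For instance, when $d\geq 5$ the condition is that $F$ is contained in a subdivided star. We know of no earlier general result on $\Diam_d(\F)$ or $\Rad_r(\F)$ for finite sets~$\F$.

Without a diameter bound, the criterion for treewidth also governs complexity. For every finite $\F$, {\sc Independent Set} on $\F$-subgraph-free graphs is either polynomial-time solvable or NP-complete~\cite{AK92}, and Johnson et al.~\cite{JMO25} proved such a dichotomy for a large family of problems. Brause et al.~\cite{BGMPS22} studied {\sc Independent Set} at diameter~$2$ under forbidden induced subgraphs.

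\medskip\noindent
{\bf Our Results.}
Our first theorem shows that the criteria for finite sets have no effective counterpart at any diameter $d\geq 2$. Here $\Sigma^0_2$ is the second existential level of the arithmetical hierarchy, so the problem is strictly harder than the halting problem.

\begin{theorem}[Undecidability for diameter $d\geq 2$]\label{thm:undec}
For every $d\geq 2$ there is a finite set of graphs $\F_0$ such that, for each of the four parameters~$p$, the following problem is $\Sigma^0_2$-complete: given a forest $F$, is $p$ bounded on $\Diam_d(\F_0\cup\{F\})$?
\end{theorem}

\noindent
Forbidding a subgraph amounts to forbidding its spanning supergraphs as induced subgraphs, so undecidability carries over to finite sets of forbidden induced subgraphs. It also follows that no computable function of $\F$ bounds the width in the bounded cases, as otherwise the unbounded cases would be recursively enumerable.

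For the radius we obtain a positive result, which covers every finite set.

\begin{theorem}[Decidability for radius $r$]\label{thm:radius}
There is an algorithm that, given a finite set $\F$ and an integer $r$, decides whether $\Rad_r(\F)$ has bounded treedepth.
\end{theorem}

\noindent
The reason is that unbounded treedepth always has a periodic witness (Theorem~\ref{thm:periodic}). Together, the two proofs show that for treedepth the best computable approximation factor lies between $4/3$ and~$2$.

\begin{theorem}[Approximating the threshold]\label{thm:approx}
The following hold.
\begin{enumerate}[(i)]
\item There is an algorithm that, given a finite set $\F$, decides whether $d_{\td}(\F)$ is finite and, if so, returns an integer $r$ with $r\leq d_{\td}(\F)\leq 2r+1$.
\item Let $1\leq c<4/3$ and $c'\geq 0$. For none of the four parameters $p$ is there an algorithm that, given a finite set $\F$, returns some $x\in\mathbb{N}\cup\{\infty\}$ with $x\leq d_p(\F)\leq cx+c'$.
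\end{enumerate}
\end{theorem}

\noindent
The diameter bound also destroys the complexity dichotomy.

\begin{theorem}[No dichotomy for diameter $2$]\label{thm:np}
For every language $L$ in {\rm NP} there is a finite set $\F$ such that $L$ and {\sc Independent Set} on $\Diam_2(\F)$ are equivalent under polynomial-time Turing reductions.
\end{theorem}

\noindent
By Ladner's theorem~\cite{La75}, if ${\rm P}\neq{\rm NP}$, then some of these problems are neither polynomial-time solvable nor NP-complete.

Section~\ref{sec:diam} contains the proofs of Theorems~\ref{thm:undec}, \ref{thm:approx}(ii) and~\ref{thm:np}. Section~\ref{sec:rad}, which can be read independently, contains those of Theorems~\ref{thm:radius} and~\ref{thm:approx}(i).

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple and non-empty. We write $P_t$ for the path on $t$ vertices and $\alpha(G)$ for the largest size of an independent set of~$G$. The {\it length} of a path or walk counts its edges. Unless we say otherwise, ``contains'' refers to subgraphs. For $b\geq1$, the graph $H^b$ arises from $H$ by replacing each edge with a path of length~$b$.

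\paragraph{Width parameters.}
The treedepth of $G$ is the least height of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Such a forest is an {\it elimination forest}. Bounded treedepth implies bounded pathwidth, which implies bounded treewidth, which implies bounded clique-width. Subdivisions of large square grids have large treewidth. We need two more facts.

\begin{fact}[\cite{NM12}]\label{fact:path}
A class has bounded treedepth if and only if, for some $t$, none of its members contains $P_t$.
\end{fact}

\begin{fact}[\cite{GW00}]\label{fact:gw}
For every $s$, a class of $K_{s,s}$-subgraph-free graphs of bounded clique-width has bounded treewidth.
\end{fact}

\paragraph{Sparse classes.}
Ne\v{s}et\v{r}il and Ossona de Mendez proved that nowhere dense classes are uniformly quasi-wide. We use this in the following form.

\begin{theorem}[\cite{NM11,NM12}]\label{thm:uqw}
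Every graph class $\mathcal{G}$ has one of the following properties.
\begin{enumerate}[(a)]
\item There is a $q\geq1$ such that, for every $n$, some member of $\mathcal{G}$ contains $K_n^q$.
\item For every $\rho$ there is an $s$ such that for every $k$ there is an $n$ as follows. If $G\in\mathcal{G}$ and $Y\subseteq V(G)$ with $|Y|\geq n$, then there are a set $S$ of at most $s$ vertices and $k$ vertices of $Y\setminus S$ at pairwise distance more than $\rho$ in $G-S$.
\end{enumerate}
\end{theorem}

\paragraph{Tilings and computability.}
Let $W_1,W_2,\ldots$ be a standard enumeration of the recursively enumerable sets of integers.

\begin{fact}[see~\cite{So87}]\label{fact:fin}
The set $\{n\mid W_n \text{ is finite}\}$ is $\Sigma^0_2$-complete.
\end{fact}

\begin{fact}[\cite{Ro71}]\label{fact:rob}
There is a finite set of Wang tiles that tiles the plane but has no doubly periodic tiling.
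\end{fact}

\noindent
We call these the {\it Robinson tiles}. Robinson's recursive construction tiles an $n\times n$ square with them in time polynomial in~$n$.

\paragraph{Local classes.}
The {\it $\rho$-ball} at a vertex $v$ is the subgraph induced by the vertices at distance at most $\rho$ from $v$, with $v$ distinguished. A class of graphs, possibly with vertex labels, is {\it $\rho$-local} if it includes every graph each of whose $\rho$-balls is isomorphic to a $\rho$-ball of some member. It is {\it local} if it is $\rho$-local for some~$\rho$, and then it is so for all larger~$\rho$. This is a form of local checkability in the sense of Naor and Stockmeyer~\cite{NS95}.

\section{Bounded Diameter}\label{sec:diam}

Forbidden subgraphs cannot force an edge to be present, so the diameter bound has to do this. We attach a fixed number of new vertices, called hubs, to a subdivided graph. We do so in such a way that one long path forces all the hubs, and the hubs then force every edge. Paths joined periodically to a few extra vertices appear in the unboundedness proofs of~\cite{DEKOP25}, and our construction develops that idea. The encoding of computations by tilings is classical~\cite{Be66,Ro71}. Braunfeld~\cite{Br19} used tilings to prove undecidability of another property of finitely defined graph classes, namely joint embedding.

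\subsection{Adding Hubs}\label{sec:hubs}

Fix $\Delta\geq 3$ and let $m=4\Delta+1$. Take a loopless multigraph with all degrees between $3$ and $\Delta$. Replace each edge with a path whose length is at least $10m^2$ and congruent to $1$ modulo~$m$. We call the resulting graph {\it admissible}, the original vertices its {\it branch vertices}, and the paths its {\it strands}.

\begin{lemma}\label{lem:sets}
Let $H$ be admissible. We can direct its strands and assign a set $S(u)\subseteq\ZZ_m$ to each vertex $u$ so that the following hold.
\begin{enumerate}[(S1),leftmargin=*]
\item Any two of the sets intersect. For every strand $(u_0,\ldots,u_\ell)$, any two elements of $\ZZ_m$ lie in a common set $S(u_j)$, where the parity of $j$ may be prescribed.
\item For every vertex $u$ and every $h\in\ZZ_m$, some neighbour $v$ of $u$ has $h\in S(v)$.
\item For every vertex $u$ and neighbour $v$ of $u$, some $h\in S(v)$ belongs neither to $S(u)$ nor to the set of any other neighbour of $u$.
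\item For every directed strand $(u_0,\ldots,u_\ell)$ and $2\leq j\leq \ell-2m-4$, we have $S(u_j)\cap S(u_{j+2m+2})=\{(j-1)\Delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every multigraph has an orientation in which the in-degree and out-degree of each vertex differ by at most one. Hence we can direct the strands so that every branch vertex has both an incoming and an outgoing strand.

Let $J_j=\{j\Delta+1,\ldots,(j+1)\Delta\}\subseteq\ZZ_m$. This set depends only on $j$ modulo $m$, and any four consecutive sets $J_j$ are pairwise disjoint. We define the complements $\oS(u)=\ZZ_m\setminus S(u)$. A branch vertex gets $J_0$. On a strand $(u_0,\ldots,u_\ell)$, the inner vertex $u_j$ initially gets $J_{j-1}\cup J_j$. In particular, $u_1$ gets $J_0\cup J_1$ and $u_{\ell-1}$ gets $J_{-1}\cup J_0$. Then, for each branch vertex, we partition $J_0$ into non-empty parts, one for each of its neighbours $v$, and remove the part of $v$ from $\oS(v)$.

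All sets $S(u)$ have more than $m/2$ elements. The number $m$ is coprime to $2\Delta$. So, as $j$ runs through the even or the odd indices with $2\leq j\leq \ell-2$, the set $S(u_j)$ runs through all cyclic intervals of $2\Delta+1$ elements. This gives (S1). The only element outside $J_{j-1}\cup J_j\cup J_{j+1}\cup J_{j+2}$ is $(j-1)\Delta$, which gives (S4).

For (S2), first let $u=u_j$ be an inner vertex. Then $\oS(u_{j-1})\subseteq J_{j-2}\cup J_{j-1}$ and $\oS(u_{j+1})\subseteq J_j\cup J_{j+1}$ are disjoint. Now let $u$ be a branch vertex. An element that lies in $\oS(v)$ for all neighbours $v$ lies in $(J_0\cup J_1)\cap(J_{-1}\cup J_0)=J_0$. But each element of $J_0$ was removed from one of these sets.

For (S3), if $u$ is a branch vertex, take $h$ in the part of~$v$. Otherwise let $w$ be the other neighbour of $u$. The sets $\oS(u_j)$ and $\oS(u_{j+1})$ always share an element of $J_j$, so there is some $h\in\oS(u)\cap\oS(w)$. By (S2), $h\in S(v)$. \qed
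\end{proof}

We build a graph $H^+$ by adding to $H$ an independent set of $z$ {\it hubs}. The new edges are called {\it spokes}. There are two versions, each with parameters $a,b,d,d'$.
\begin{description}
\item[Type I.] Here $a=b=1$, $d=d'=2$ and $z=m$. The set of hubs is $\ZZ_m$, and each $u\in V(H)$ is joined to $S(u)$.
\item[Type II.] Here $1\leq a\leq b$, $d=2a+b$, $d'=3a+b-1$ and $z=2m$. We require $H$ to be bipartite, with classes $V_0$ and $V_1$. The set of hubs is $Z_0\cup Z_1$, where $Z_i=\ZZ_m\times\{i\}$, and each $u\in V_i$ is joined to $S(u)\times\{i\}$. Thus $H^+$ is bipartite with {\it sides} $V_0\cup Z_1$ and $V_1\cup Z_0$.
\end{description}
We obtain $\widehat H$ from $H^+$ by replacing each spoke with a path of length $a$, and each edge of $H$ with a path of length~$b$. We call this the {\it path of} the edge. Deleting the hubs from $\widehat H$ leaves $H^b$ with pendant paths of length $a-1$. All vertices other than hubs have degree at most $D=\Delta+m$.

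\begin{lemma}\label{lem:diam}
The graph $\widehat H$ has diameter at most $d$.
\end{lemma}

\begin{proof}
For type I, any two vertices have a common neighbour by (S1) and (S2). For type II, the same properties join any two vertices on the same side of $H^+$ by a path of length~$2$. If exactly one of the two is a hub, this path has one spoke and one edge of $H$. Otherwise it has two spokes.

Let $xx'$ and $yy'$ be edges of $H^+$, with $x$ and $y$ on the same side. Join $x$ to $y$ and $x'$ to $y'$ by such paths, or by trivial paths if the ends coincide. This gives a closed walk through both edges with at most six edges. Whether zero, one or two of $xx'$ and $yy'$ are spokes, at most two edges of the walk belong to $H$. Hence any two vertices of $\widehat H$ lie on a closed walk of length at most $4a+2b=2d$. \qed
\end{proof}

\begin{lemma}\label{lem:force}
Let $uu'\in E(H)$ and let $x$ be at distance $2$ from $u$ in $H^+$. Let $Q$ be a subgraph of $\widehat H$ that contains $x$ and the path of $uu'$. If all vertices of this path are within distance $d'$ of $x$ in $Q$, then $Q$ contains the paths of $uw$ and $wx$ for some common neighbour $w$ of $u$ and $x$ in $H^+$.
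\end{lemma}

\begin{proof}
This is immediate for type I. For type II, take shortest paths in $Q$ from $x$ to $u$ and to $u'$, of lengths $\delta$ and $\delta'$. Some vertex on the path of $uu'$ is at distance $\lfloor(\delta+\delta'+b)/2\rfloor$ from $x$ in $Q$. Hence $\delta+\delta'+b\leq 2d'+1<6a+2b$.

Together with $uu'$, the two shortest paths correspond to a closed walk in $H^+$. The edges of $H$ are exactly the edges between $V_0\cup Z_0$ and $V_1\cup Z_1$, so the walk uses edges of $H$ at least twice. Since $a\leq b$, it has fewer than eight edges, and so at most six. Its part from $x$ to $u$ has a positive even number of edges, and its part from $x$ to $u'$ has an odd number. Thus the first part has two edges or the second has one. In the latter case take $w=u'$. \qed
\end{proof}

\subsection{Forcing a Local Class}

\begin{theorem}\label{thm:sim}
Let $\HH$ be a local class of admissible graphs with strands of bounded length. Fix parameters of type I, or of type II if all members of $\HH$ are bipartite. There are a finite set $\F_0$ and an integer $t$ such that $\widehat H\in\Diam_d(\F_0)$ for all $H\in\HH$, and such that the following hold for every $G\in\Diam_{d'}(\F_0)$ that contains $P_t$.
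\begin{enumerate}[(i)]
\item The set $Z$ of vertices of degree more than $D$ in $G$ has size $z$.
\item Call a component of $G-Z$ {\em large} if it has more than $Db$ vertices. There is a large component, and each large component is obtained from $H^b$, for some $H\in\HH$, by attaching pendant paths of length less than $a$.
\item For each such $H$, each strand $(u_0,\ldots,u_\ell)$ of $H$ and each $h\in Z$, there are inner vertices $u_j,u_{j+z},\ldots,u_{j+3mz}$ of the strand, each of which is adjacent to $h$ or carries a pendant path that ends in a neighbour of $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\rho$ so that $\HH$ is $\rho$-local and all strands have length at most $\rho$. Choose $t$ and $\sigma$ sufficiently large in terms of $\Delta$, $\rho$ and $b$, and then $N$ sufficiently large in terms of all these numbers. Let $\F_0$ consist of all graphs on at most $N$ vertices that are not contained in $\widehat H$ for any $H\in\HH$. Then $\widehat H\in\Diam_d(\F_0)$ by Lemma~\ref{lem:diam}. Every subgraph of $G$ on at most $N$ vertices can be identified with a subgraph of some~$\widehat H$.

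We will use the following statement twice.
\begin{quote}
$(*)$ Suppose that $Q\subseteq\widehat H$ contains the subdivision of a strand $(u_0,\ldots,u_\ell)$, and that its vertices are pairwise within distance $d'$ in $Q$. Then for each hub $h$ there is a $j$ with $2\leq j\leq z+1$ such that $Q$ contains the paths of spokes from $h$ to $u_j,u_{j+z},\ldots,u_{j+3mz}$.
\end{quote}
Indeed, by (S4) the vertices $u_j$ and $u_{j+2m+2}$ have a unique common neighbour $h_j$ in $H^+$, and it is a hub. By Lemma~\ref{lem:force}, $Q$ contains the path of $u_jh_j$. The sequence $h_2,h_3,\ldots$ runs through all hubs with period $z$. As $\ell\geq10m^2$, statement $(*)$ follows.

We first prove (i). If $|Z|>z$, then $z+1$ vertices of $Z$, each with $D+1$ incident edges, form a member of $\F_0$. So $|Z|\leq z$. Let $P$ be a $P_t$ in $G$, and let $Q$ consist of $P$ and a shortest path between every two of its vertices. Regard $Q$ as a subgraph of some $\widehat H$. The hubs split $P$ into at most $z+1$ subpaths. As $t$ is large, one of them traverses $D+1$ entire subdivided strands. By $(*)$, all $z$ hubs belong to $Q$ and have degree more than $D$ there. Hence $|Z|=z$. As $t$ is large, $G-Z$ also has a large component.

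\begin{mclaim}\label{cl:ball}
Let $y$ be a vertex of a large component $C$. For some $H\in\HH$, the $\sigma$-ball of $C$ at $y$ is a $\sigma$-ball of a graph obtained from $H^b$ by attaching pendant paths of length less than $a$.
\end{mclaim}

\begin{claimproof}
Let $Y$ be the set of vertices within distance $2\sigma$ of $y$ in $C$. Its size is bounded, because $C$ has maximum degree at most $D$. Let $Q$ be the subgraph of $G$ induced by $Y\cup Z$, by $D+1$ neighbours of each vertex of $Z$, and by a shortest path between every two vertices of $Y\cup Z$. Regard $Q$ as a subgraph of some $\widehat H$. By the degrees and (i), $Z$ is precisely the set of hubs.

Call an edge of $H$ {\it present} if its path is a subgraph of $Q$. Suppose that $uu'$ is present and that its path lies in $Y$. Let $v$ be any neighbour of $u$ in $H$. By (S3), some hub $x$ is at distance $2$ from $u$ in $H^+$ and has $v$ as its only common neighbour with $u$. Since $x\in Z$, Lemma~\ref{lem:force} applies and shows that $uv$ is present. So all edges at $u$ are present.

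A connected subgraph of $\widehat H-Z$ with at most one vertex of $H$ has at most $1+D(b-1)\leq Db$ vertices. Hence a connected subgraph of $C$ on $Db+1$ vertices, one of which is $y$, contains the path of some edge $uu'$ of $H$. Apply the previous paragraph repeatedly along shortest paths from $u$. We find that all edges at $v$ are present whenever $v\in V(H)$ is within distance $2\sigma-Db$ of $u$ in $H^b$. This includes every $v\in V(H)$ within distance $\sigma$ of $y$ in $\widehat H-Z$.

The $\sigma$-balls of $C$ and of $Q-Z$ at $y$ coincide. We have just shown that they differ from the $\sigma$-ball of $\widehat H-Z$ only in that pendant paths may be shorter.
\end{claimproof}

Let $C'$ be obtained from $C$ by $a-1$ rounds of deleting all vertices of degree~$1$. By Claim~\ref{cl:ball}, $C$ consists of $C'$ and pendant paths of length less than $a$, and every $(\sigma-a)$-ball of $C'$ is a ball of $H^b$ for some $H\in\HH$. As $\sigma$ is large, $C'$ consists of vertices of degree at least $3$ joined by paths whose lengths are multiples of~$b$. Thus $C'=H_1^b$ for a graph $H_1$ whose $\rho$-balls all occur in members of $\HH$. By locality $H_1\in\HH$, which proves (ii).

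For (iii), take $y$ on the given strand and apply $(*)$ to the graph $Q$ from the proof of Claim~\ref{cl:ball}. \qed
\end{proof}

\subsection{Encoding Computations}\label{sec:boards}

By a {\it labelled graph} we now mean a graph of minimum degree at least $2$, with vertex labels from a fixed finite set, in which vertices at distance $1$ or $2$ have different labels. Let $\Delta$ be twice the number of labels. Suppose that each unordered pair $\pi$ of labels has a {\it mark} $\mu(\pi)\in\{0,1,2\}$.

Choose admissible strand lengths $\ell(\pi)$, one for each pair $\pi$, and three more, $\ell_0,\ell_1,\ell_2$. We take all of them distinct, with the largest less than twice the smallest. As $m$ is odd, we can make them all even or all odd. For a labelled graph $B$, let $H(B)$ arise by replacing each edge whose ends have label pair $\pi$ with two strands, of lengths $\ell(\pi)$ and $\ell_{\mu(\pi)}$. This graph is admissible, and it is bipartite if the lengths are even.

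\begin{observation}\label{obs:encode}
If $\mathcal{B}$ is a local class of labelled graphs, then $\{H(B)\mid B\in\mathcal{B}\}$ is local.
\end{observation}

\begin{proof}
Suppose that all balls of some large radius in $H$ occur in this class. Then $H$ consists of branch vertices joined by pairs of strands, and each such pair determines a pair of labels. At every branch vertex, exactly one label is common to all these pairs. Assigning this label to the vertex gives $H=H(B')$, where the balls of $B'$ of the required radius occur in members of $\mathcal{B}$. \qed
\end{proof}

A {\it tiling system} is a finite set of tiles with a horizontal and a vertical compatibility relation. Each tile carries a subset of the four {\it flags} left, right, bottom and top. A {\it board} of order $n\geq 2$ is the grid on the cells $\{0,\ldots,n-1\}^2$ with a tile on each cell. Adjacent tiles must be compatible, and the flags of a tile must name exactly the sides of the square on which its cell lies.

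In a {\it decorated board}, the label of the cell $(x,y)$ consists of its tile, the pair $(x,y)$ modulo $3$, the sign of $x-y$, and a Robinson tile. Adjacent Robinson tiles must match. Each board has at least one and only finitely many decorations.

\begin{lemma}\label{lem:boards}
For every tiling system, the disjoint unions of decorated boards form a local class.
\end{lemma}

\begin{proof}
Let $B$ be a connected graph whose $3$-balls occur in decorated boards. The coordinates modulo $3$ give each edge a direction. A vertex has no neighbour in the direction of any of its flags, and exactly one in every other direction. Horizontal and vertical steps commute. The horizontal edges form {\it rows}, which are paths or cycles along which the flags top and bottom are constant. A step upwards maps a row without the flag top isomorphically onto a row. Hence all rows are isomorphic, and so are all {\it columns}.

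If both rows and columns are cycles, then the two steps are commuting permutations of a finite set. The Robinson tiles then give a doubly periodic tiling, contrary to Fact~\ref{fact:rob}. So, by symmetry, assume that the rows are paths.

From left to right, consecutive signs form one of the pairs $(-,-)$, $(-,0)$, $(0,+)$ and $(+,+)$. A row does not start with $+$ or end with $-$, so it contains exactly one $0$. Above a $0$ all signs are $-$, so its column is not a cycle. Thus the columns are paths as well, each with exactly one $0$. It follows that $B$ is a rectangular grid with as many rows as columns. The labels of its bottom left corner, and the local conditions, force the correct coordinates and signs. So $B$ is a decorated board. \qed
\end{proof}

Let $\mathsf M$ be a Turing machine with one tape, infinite to the right, whose head starts on the first cell. We use the standard tiling system for $\mathsf M$. A tile records a tape symbol, and also the state if the head is on its cell. Unless it has the flag top, it records the transition, if any, by which the head is about to leave, enter or stay on the cell. The relations are chosen so that the boards of order $n$ are exactly the space-time diagrams of computations of $n-1$ steps on {\it inputs} $w\in\{0,1\}^*$ with $|w|<n$. The bottom row shows $w$ followed by blanks. Finally, we discard every tile that has the flag top and a non-accepting state. We call the resulting system $\mathcal{T}_{\mathsf M}$.

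\subsection{Forbidding a Forest}

\begin{theorem}\label{thm:gap}
Let $d\geq 2$ and $d'=\max\{d,\lfloor 4d/3\rfloor-1\}$. There are a finite set $\F_0$ and a computable sequence of forests $F_1,F_2,\ldots$ such that:
\begin{enumerate}[(i)]
\item if $W_n$ is infinite, then $\Diam_d(\F_0\cup\{F_n\})$ has unbounded clique-width;
\item if $W_n$ is finite, then $\Diam_{d'}(\F_0\cup\{F_n\})$ has bounded treedepth.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d=2$ we use type I. For $d\geq3$ we use type II with $a=\lfloor d/3\rfloor$ and $b=d-2a$. In both cases $d$ and $d'$ agree with Section~\ref{sec:hubs}.

For $1\leq e<k$, let $w_{e,k}$ be the concatenation of the words $10^i$ for $i\in\{1,\ldots,k\}\setminus\{e\}$, in increasing order, followed by a final~$1$. Let $\mathsf M$ be a deterministic machine that first reads its whole input and accepts exactly the words $w_{e,k}$ with $k\in W_e$. It makes no move after accepting. So $\mathcal{T}_{\mathsf M}$ has one board for each accepted word, and no other boards. The word $w_{e,k}$ avoids the factor $10^n1$ if and only if $e=n$ or $k<n$. Therefore infinitely many decorated boards have an input avoiding $10^n1$ if and only if $W_n$ is infinite.

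If an edge lies in the bottom row and its left cell holds the symbol $0$ or $1$, we use this symbol as its mark. All other edges get the mark~$2$. The mark depends only on the labels of the two ends. The edges with marks $0$ and $1$ form a path that spells the input. Choose even strand lengths, and let $\HH$ consist of the graphs $H(B)$ where $B$ is a disjoint union of decorated boards. This class is local by Observation~\ref{obs:encode} and Lemma~\ref{lem:boards}. Take $\F_0$ and $t$ from Theorem~\ref{thm:sim}.

We define a tree $T_n$. Join vertices $x_0,\ldots,x_{n+2}$, in this order, by paths of lengths $b\ell_1,b\ell_0,\ldots,b\ell_0,b\ell_1$. Then attach pendant paths of length $a$ until every $x_i$ has degree~$3$. Let $F_n$ be the disjoint union of $T_n$ and $z$ copies of $K_{1,D+1}$.

\begin{mclaim}\label{cl:tree}
Let $B$ be a decorated board with input $w$. Let $C$ arise from $H(B)^b$ by attaching pendant paths of length less than $a$. Then $C$ contains $T_n$ if and only if $10^n1$ is a factor of $w$.
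\end{mclaim}

\begin{claimproof}
Given the factor, use the strands that encode its marks, and place the pendant paths of $T_n$ on other strands. Conversely, consider a copy of $T_n$. Each $x_i$ starts three paths of length $a$ that are otherwise disjoint, so it is a branch vertex. By the choice of lengths, $x_i$ and $x_{i+1}$ are joined by a single strand, which encodes the corresponding mark. So $w$ contains $10^n1$ or its reverse, which is the same word.
\end{claimproof}

Suppose that $W_n$ is infinite. Consider the graphs $\widehat H$ with $H=H(B)$, where the input of the decorated board $B$ avoids $10^n1$. In a copy of $F_n$, the centres of the stars would occupy all hubs, and $T_n$ would avoid them. By Claim~\ref{cl:tree} this is impossible, so $\widehat H\in\Diam_d(\F_0\cup\{F_n\})$. These graphs contain subdivisions of arbitrarily large grids, and they do not contain $K_{s,s}$ for $s>\max\{D,z\}$. Fact~\ref{fact:gw} gives~(i).

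Suppose that $W_n$ is finite, and let $G\in\Diam_{d'}(\F_0\cup\{F_n\})$. By Fact~\ref{fact:path} we may assume that $G$ contains $P_t$. By Theorem~\ref{thm:sim}, each large component $C$ of $G-Z$ arises from a decorated board $B$ as in Claim~\ref{cl:tree}. Assume that $C$ contains $T_n$ and that $H(B)$ has at least $|V(F_n)|$ strands. By Theorem~\ref{thm:sim}(iii), every vertex of $Z$ has at least $|V(F_n)|$ neighbours in $C$. We can then add the $z$ stars greedily and obtain $F_n$, a contradiction.

Hence $B$ has bounded order or its input avoids $10^n1$. This leaves finitely many possibilities for $B$. As $G-Z$ has maximum degree at most $D$, its components have bounded size. Since $|Z|=z$, this proves~(ii). \qed
\end{proof}

Boundedness of $p$ on $\Diam_d(\F)$ says that there is a $k$ such that every graph lies outside $\Diam_d(\F)$ or has width at most $k$. This is a $\Sigma_2^0$ statement. So Theorem~\ref{thm:gap} and Fact~\ref{fact:fin} prove Theorem~\ref{thm:undec}.

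For Theorem~\ref{thm:approx}(ii), choose $d$ with $cd+c'<d'$, and run the supposed algorithm on $\F_0\cup\{F_n\}$. If $W_n$ is infinite, it returns $x<d$. If $W_n$ is finite, then $cx+c'\geq d'$, so $x>d$. This contradicts Fact~\ref{fact:fin}.

\subsection{The Complexity of Independent Set}

In this subsection we prove Theorem~\ref{thm:np}.

\begin{proof}
Let $L\subseteq\{0,1\}^*$ be in NP. Take a nondeterministic machine $\mathsf M$ for $L$ such that every computation on $w$ first enters an accepting or rejecting state after exactly $q(|w|)$ steps, and then idles. Here $q$ is polynomially bounded and polynomial-time computable. Let $\mathcal{T}_0$ be the tiling system whose boards record only the flags and a bottom row, which holds a word $w\in\{0,1\}^*$ followed by at least one blank.

From a decorated $\mathcal{T}_0$-board of order $n$ we build a labelled graph $B$. Replace each cell with a clique. It has one {\it dummy} vertex, and one vertex for each tile of $\mathcal{T}_{\mathsf M}$ that has the flags of the cell and, in the bottom row, its symbol. Join two vertices of adjacent cells if one is a dummy or if their tiles are incompatible. Label each vertex with the label of its cell and with its tile, or the word ``dummy''.

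The disjoint unions of these graphs form a local class. Indeed, the cliques can be recognized locally from the cell labels, and after contracting them we can apply Lemma~\ref{lem:boards}.

An independent set of size $n^2$ in $B$ has one vertex in each clique and no dummy. So it is the same as a $\mathcal{T}_{\mathsf M}$-board with input~$w$. The first $n-1$ steps of any computation give an independent set of size $n^2-1$, by omitting the top cell that holds the head. Thus
\begin{equation}\label{eq:alpha}
\alpha(B)=n^2 \text{ if } w\in L \text{ and } n>q(|w|),\qquad \alpha(B)=n^2-1 \text{ otherwise.}
\end{equation}
Give every pair of labels the mark $2$, and choose odd strand lengths. A strand of length $\ell$ has room for $(\ell-1)/2$ inner vertices of an independent set, or one fewer if both its ends are in the set. Hence
\begin{equation}\label{eq:sub}
\alpha(H(B))=\alpha(B)+\sum (\ell-1)/2,
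\end{equation}
where the sum is over all strands. Apply Observation~\ref{obs:encode} and Theorem~\ref{thm:sim} with type I, and let $\F=\F_0$.

\begin{mclaim}\label{cl:is}
If $G\in\Diam_2(\F)$ contains $P_t$, then $\alpha(G)=\alpha(G-Z)$.
\end{mclaim}

\begin{claimproof}
Suppose that a maximum independent set $I$ contains some $h\in Z$. By Theorem~\ref{thm:sim}(iii), $I$ avoids vertices $u_j,u_{j+m},\ldots,u_{j+3m^2}$ of some strand. So it has at most $3m(m-1)/2$ vertices between $u_j$ and $u_{j+3m^2}$. Remove these and $I\cap Z$ from $I$, and insert $(3m^2-1)/2$ independent vertices strictly between $u_j$ and $u_{j+3m^2}$. The size grows by at least $(3m-1)/2-m>0$, a contradiction.
\end{claimproof}

To reduce $L$ to {\sc Independent Set}, take an input $w$ and let $n=q(|w|)+|w|+t$. We construct $\widehat H$ for $H=H(B)$ in polynomial time. By Claim~\ref{cl:is}, \eqref{eq:alpha} and~\eqref{eq:sub}, the number $\alpha(\widehat H)$ tells us whether $w\in L$.

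Conversely, let $G\in\Diam_2(\F)$. We test whether $G$ contains $P_t$. If not, then $G$ has bounded treewidth, and we compute $\alpha(G)$ in polynomial time. Otherwise we add up $\alpha$ over the components of $G-Z$. Those that are not large have constant size. From each large component we read off $n$ and $w$, and we use \eqref{eq:alpha} and~\eqref{eq:sub} with one query to $L$. \qed
\end{proof}

\section{Bounded Radius}\label{sec:rad}

Fix a finite set $\F$ and an integer $r\geq 0$. Let $N\geq 2$ be an upper bound on the number of vertices of the members of $\F$, and put $R=2N$.

\subsection{Threads and Repeats}

A {\it rooted graph} is a graph with a rooted spanning tree in which every vertex has depth at most $r$. Let $A(v)$ be the vertex set of the tree path from $v$ to the root, and let $A(X)=\bigcup_{v\in X}A(v)$. A non-empty set $K$ is {\it closed} if $A(K)=K$.

For a closed set $K$, take $k$ disjoint copies of $G$ and identify all copies of each vertex of $K$. The resulting rooted graph is the {\it $k$-fold blow-up of $G$ over $K$}. We call $(G,K)$ {\it safe} if the $N$-fold blow-up is $\F$-subgraph-free. In that case every blow-up over $K$ is $\F$-subgraph-free.

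A {\it thread} of length $n$ consists of a rooted graph $G$, a closed set $K$, and distinct vertices $v_1,\ldots,v_n\notin K$. With $B_i=A(v_i)\setminus K$, we require:
\begin{enumerate}[(T1),leftmargin=*]
\item $V(G)=K\cup B_1\cup\dots\cup B_n$, and every non-tree edge has the form $v_iv_{i+1}$;
\item $B_i\cap B_j=\emptyset$ whenever $|i-j|\geq 2$;
\item for each $i<n$, we have $v_iv_{i+1}\in E(G)$ or $B_i\cap B_{i+1}\neq\emptyset$;
\item $(G,K)$ is safe.
\end{enumerate}
Note that $G\in\Rad_r(\F)$. Every edge of $G-K$ lies within some $B_i$ or equals some $v_iv_{i+1}$. Every vertex of $G-K$ lies in one set $B_i$ or in two consecutive ones. This gives the following.

\begin{observation}\label{obs:interval}
In a thread, $G-K$ is connected. If $C$ is a connected subgraph of $G-K$, then the indices $i$ for which $B_i$ meets $C$ form an interval of size at most $2|V(C)|$. In particular, $G$ contains a path on at least $n/2$ vertices.
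\end{observation}

Let $G[i,j]$ be the rooted graph on $K\cup B_i\cup\dots\cup B_j$ formed by the tree edges and by those edges $v_sv_{s+1}$ of $G$ with $i\leq s<j$. A {\it repeat} is a pair $i<j\leq n-R+1$ together with an isomorphism of rooted graphs
\[
G[i,i+R-1]\longrightarrow G[j,j+R-1]
\]
that fixes $K$ pointwise and maps $v_{i+s}$ to $v_{j+s}$ for $0\leq s<R$. Our aim is the following characterization.

\begin{theorem}\label{thm:periodic}
The class $\Rad_r(\F)$ has unbounded treedepth if and only if there is a thread with a repeat.
\end{theorem}

We start with the easier implication.

\begin{lemma}\label{lem:pump}
If some thread has a repeat, then $\Rad_r(\F)$ has unbounded treedepth.
\end{lemma}

\begin{proof}
Let $G_1=G[1,j+R-1]$, and let $G_2$ be a new copy of $G[i,n]$. Use the repeat to identify the part $G[i,i+R-1]$ of $G_2$ with the part $G[j,j+R-1]$ of $G_1$. This gives a rooted graph $G'$ with closed set $K$ and a sequence of $n'=n+j-i$ vertices. Write $B'_s$ for the corresponding sets. The indices in $[1,j+R-1]$ come from $G_1$, and those in $[j,n']$ come from $G_2$.

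Conditions (T1) and (T3) are inherited. For (T2), we only need to consider $s<j$ and $s'>j+R-1$. A vertex of $B'_s\cap B'_{s'}$ would lie in the identified part, and hence in $B'_u$ for some $j\leq u\leq j+R-1$. By (T2) for the old thread, both $u=j$ and $u=j+R-1$, which is impossible.

For (T4), suppose that a blow-up of $G'$ over $K$ contains a copy $F$ of a member of $\F$. Each component of $F-K$ lies in one copy of $G'-K$. By Observation~\ref{obs:interval}, whose proof does not use (T4), its indices form an interval of size at most $2N=R$. So the component, with its edges to $K$, lies in a copy of $G_1$ or of $G_2$. Both are subgraphs of $G$ with $K$ fixed. Placing the components in different copies of $G$, we find $F$ in the $N$-fold blow-up of $G$, a contradiction.

The new thread is longer and still has the repeat $i<j$. By iterating we get arbitrarily long threads, and hence arbitrarily long paths. \qed
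\end{proof}

\subsection{Finding Long Threads}

The next lemma will be used both to find threads and to improve them.

\begin{lemma}\label{lem:pieces}
Let $k\geq1$. For each $n$, let $G_n$ be an $\F$-subgraph-free rooted graph with a family of non-empty vertex sets of size at most $k$, called {\em pieces}. Let $\Gamma_n$ be the graph on $V(G_n)$ in which two vertices are adjacent if both lie in $A(X)$ for some piece $X$. Suppose that the graphs $\Gamma_n$ have unbounded treedepth.

Then for every $L\geq 2$, some $G_n$ has pieces $X_1,\ldots,X_L$ and a closed subset $K$ of $U=A(X_1\cup\dots\cup X_L)$ such that:
\begin{enumerate}[(i)]
\item $A(X_i)\setminus K$ and $A(X_j)\setminus K$ intersect if and only if $|i-j|\leq 1$;
\item $(G_n[U],K)$ is safe;
\item every vertex of $K$ lies in $A(X)$ for at least two pieces $X$ of $G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq V(G_n)$, let $I_n(S)$ be the graph on the pieces in which $X$ and $X'$ are adjacent if $A(X)\cap A(X')\not\subseteq S$.

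\begin{mclaim}\label{cl:paths}
There is an $s$ such that, for every $M\geq 2$, some $I_n(S)$ with $|S|\leq s$ has the disjoint union of $M$ copies of $P_L$ as an induced subgraph.
\end{mclaim}

\begin{claimproof}
Apply Theorem~\ref{thm:uqw} to the graphs $\Gamma_n$. First suppose that (b) holds, and take $s$ for $\rho=2L$. Let $P$ be a sufficiently long path in some $\Gamma_n$. We obtain a set $S$ of size at most $s$, and $M(s+1)$ vertices of $P-S$ at pairwise distance more than $2L$ in $\Gamma_n-S$. Some $M$ of them lie in one component of $P-S$. For each of these, choose a piece $X$ such that $A(X)$ contains it.

The chosen pieces lie in one component of $I_n(S)$, at pairwise distance at least $2L$. From each of them, take the first $L$ vertices of a shortest path towards another. These paths form the required induced subgraph.

Now suppose that (a) holds, and let $s=qk(r+1)$. Take a subdivided clique in some $\Gamma_n$ with many branch vertices $x_1,x_2,\ldots$, joined by paths $P_{ij}$ of length $q$. For each edge of $P_{ij}$, choose a piece $X$ such that $A(X)$ contains both its ends. Let $E_{ij}$ be the union of these $q$ sets $A(X)$, and list it as an $s$-tuple, with repetitions if necessary.

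Colour each quadruple $i<j<i'<j'$ by recording which entries of $E_{ij}$ equal which entries of $E_{i'j'}$. By Ramsey's theorem, we may assume that all quadruples in $\{1,\ldots,t+2\}$ have the same colour, with $t$ as large as we wish. Put $S=E_{t+1,t+2}$. Comparing $(i,i+1,j,j+1)$ with $(i,i+1,t+1,t+2)$ gives
\[
E_{i,i+1}\cap E_{j,j+1}\subseteq S\qquad\text{whenever } i+1<j<t.
\]
The set $S$ meets at most $2s$ of the paths $P_{i,i+1}$, so it avoids a long run of consecutive ones. The pieces chosen for this run induce a connected subgraph of $I_n(S)$. Equal or adjacent pieces in it come from indices that differ by at most one. So this subgraph has large diameter and has an induced path on $M(L+1)$ vertices. The claim follows.
\end{claimproof}

For the $j$-th of the $M$ paths, let $U_j$ be the union of the sets $A(X)$ over its pieces. These sets are closed, have size at most $Lk(r+1)$, and are pairwise disjoint outside $S$. Recall that $s$ does not depend on $M$. So for large $M$ we may assume that $U_1,\ldots,U_N$ have the same intersection $K$ with $S$, and that the graphs they induce are isomorphic by maps that fix $K$ pointwise.

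Then $K=U_1\cap U_2$ is closed and satisfies (iii). The pieces of the first path satisfy (i). The $N$-fold blow-up of $G_n[U_1]$ over $K$ is contained in $G_n$, which gives~(ii). \qed
\end{proof}

Given the outcome of Lemma~\ref{lem:pieces}, we define the {\it link graph} $\Lambda$ on the vertex set $(X_1\cup\dots\cup X_L)\setminus K$. Two vertices $u$ and $v$ are adjacent in $\Lambda$ if $uv$ is an edge of some $G_n[X_i]$, or if $A(u)\cap A(v)\not\subseteq K$.

\begin{observation}\label{obs:link}
If each $X_i\setminus K$ induces a connected subgraph of $\Lambda$, then $\Lambda$ is connected and has an induced path on at least $L/2$ vertices. This path is the vertex sequence of a thread with closed set $K$.
\end{observation}

\begin{proof}
By (i), each $X_i\setminus K$ is non-empty, and it meets or is adjacent to $X_{i+1}\setminus K$. Also by (i), if $u\in X_i$ and $v\in X_j$ are equal or adjacent in $\Lambda$, then $|i-j|\leq 2$. So a shortest path $(v_1,\ldots,v_t)$ from $X_1\setminus K$ to $X_L\setminus K$ exists and has $t\geq L/2$. Take the vertex set $K\cup A(\{v_1,\ldots,v_t\})$, its tree edges, and those pairs $v_iv_{i+1}$ that are edges of $G_n$. Then (T1) and (T3) hold by construction, (T2) holds because the path is induced, and (T4) follows from (ii). \qed
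\end{proof}

\begin{corollary}\label{cor:long}
If $\Rad_r(\F)$ has unbounded treedepth, then there are arbitrarily long threads.
\end{corollary}

\begin{proof}
Take graphs $G_n\in\Rad_r(\F)$ of unbounded treedepth, each with a breadth-first search tree from a centre. Let the pieces be the edges. Then $\Gamma_n$ contains $G_n$, and each $X_i\setminus K$ is a vertex or an edge. So Lemma~\ref{lem:pieces} and Observation~\ref{obs:link} apply. \qed
\end{proof}

\subsection{Finding a Repeat}

A long thread need not have a repeat, since it may keep attaching to new vertices of $K$. In that case we reroute it through some of these vertices. A lexicographic measure shows that this cannot go on forever.

\begin{lemma}\label{lem:repeat}
If there are arbitrarily long threads, then some thread has a repeat.
\end{lemma}

\begin{proof}
Give each vertex $v_i$ of a thread the {\it weight} $|A(v_i)\cap K|\in\{1,\ldots,r\}$. Any $R+1$ consecutive vertices of the sequence, read in either direction, give a word of weights. The {\it profile} of a thread of length more than $R$ is the lexicographically largest of these words. There are finitely many possible profiles. Let $\omega$ be the lexicographically smallest word that is the profile of arbitrarily long threads. Suppose that no thread has a repeat.

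Consider a thread $(G,K,v_1,\ldots,v_n)$ with profile $\omega$, and let $G^*$ be the $n$-fold blow-up of $G$ over $K$. By (T4), $G^*$ is $\F$-subgraph-free. For each $i$ with $R<i\leq n-2R$, take as a piece the set $\{v_i,\ldots,v_{i+R}\}$ in the $i$-th copy of $G$. Let $\Gamma$ be the graph defined by these pieces as in Lemma~\ref{lem:pieces}.

\begin{mclaim}\label{cl:deep}
As $n$ grows, the graphs $\Gamma$ have unbounded treedepth.
\end{mclaim}

\begin{claimproof}
Suppose that each $\Gamma$ has an elimination forest whose root-to-leaf paths have at most $h$ vertices. Let $K_i=K\cap A(\{v_i,\ldots,v_{i+R-1}\})$. For $R<i\leq n-2R$, the set $K_i\cup K_{i+1}$ is a clique of $\Gamma$. Let $x_i$ be the vertex of $K_i$ that is deepest in the elimination forest. All of $K_i$ lies on the path from $x_i$ to its root in this forest. So $x_i$ leaves at most $2^h$ possibilities for $K_i$.

The graph $G[i,i+R-1]$ has at most $rR$ vertices outside $K$. Their neighbours in $K$ lie in $K_i$, which has size at most $rR$. So, given $K_i$, there are at most $c=c(r,R)$ possibilities for this graph, up to isomorphisms of the kind required in a repeat. As there is no repeat, each vertex equals $x_i$ for at most $2^hc$ indices~$i$.

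Consecutive vertices $x_i$ are equal or adjacent in $\Gamma$. They therefore trace out a connected subgraph with maximum degree at most $2^{h+1}c$ and at least $(n-3R)/(2^hc)$ vertices. For large $n$ such subgraphs contain arbitrarily long paths, contrary to Fact~\ref{fact:path}.
\end{claimproof}

Apply Lemma~\ref{lem:pieces} to the graphs $G^*$, with $L$ large. We obtain pieces $X_1,\ldots,X_L$ of some $G^*$ and a closed set, which we call $K'$. Different pieces lie in different copies of $G$, so $K'\subseteq K$ by Lemma~\ref{lem:pieces}(iii). Each piece is disjoint from $K$, and by (T3) it is connected in the link graph $\Lambda$. Observation~\ref{obs:link} gives a new thread of length at least $L/2$ with closed set $K'$. We show that its profile is smaller than~$\omega$.

Call a vertex $u$ of $\Lambda$ {\it changed} if $A(u)\cap K\not\subseteq K'$. The new weight $|A(u)\cap K'|$ is smaller than the old weight if $u$ is changed, and equal to it otherwise. If $u$ is unchanged, then $A(u)\setminus K'$ lies in one copy of $G-K$. By (T1) and (T2), its only neighbours in $\Lambda$ are then its predecessor and successor in its own piece.

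Let $y_0,\ldots,y_R$ be consecutive vertices of the new thread, in either direction, and let $X$ be the piece that contains $y_0$. If all of them were unchanged, they would be the $R+1$ vertices of $X$. Then $X$ would be a component of $\Lambda$, although $\Lambda$ is connected and $L\geq 2$. So there is a first changed vertex $y_e$.

The vertices $y_0,\ldots,y_e$ lie in $X$ and are consecutive in the old thread. As the pieces avoid its first $R$ and last $R$ vertices, we can extend this sequence to $R+1$ consecutive vertices of the old thread, starting at $y_0$. Their old word is at most $\omega$. The new word of $y_0,\ldots,y_R$ agrees with it before position $e$ and is smaller at position $e$. So the new word is smaller than $\omega$.

Hence there are arbitrarily long threads with profile smaller than $\omega$. This contradicts the choice of $\omega$. \qed
\end{proof}

Lemma~\ref{lem:pump}, Corollary~\ref{cor:long} and Lemma~\ref{lem:repeat} together prove Theorem~\ref{thm:periodic}.

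\subsection{The Algorithms}

To prove Theorem~\ref{thm:radius}, we run two procedures in parallel. The first enumerates all threads and stops when it finds one with a repeat. This is possible because (T1)--(T4) are finite checks. By Theorem~\ref{thm:periodic}, it stops exactly when the treedepth is unbounded.

The second procedure looks for a $t$ such that no member of $\Rad_r(\F)$ on at most $(r+1)t$ vertices contains $P_t$. If a rooted graph contains a path $P$ on $t$ vertices, then $A(V(P))$ induces a rooted graph on at most $(r+1)t$ vertices that contains $P$. So, by Fact~\ref{fact:path}, this procedure stops exactly when the treedepth is bounded. This proves Theorem~\ref{thm:radius}.

To recognize an infinite threshold, we need one more lemma.

\begin{lemma}\label{lem:cutoff}
If $\Rad_r(\F)$ has unbounded treedepth for some $r$, then so does $\Rad_{2N}(\F)$.
\end{lemma}

\begin{proof}
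Take a very long thread, using Corollary~\ref{cor:long}, and a path $P$ in $G-K$ from $v_1$ to $v_n$. By Observation~\ref{obs:interval}, $P$ meets every $B_i$. For each multiple $i$ of $5N$, take the tree path to the root from the vertex of $V(P)\cap B_i$ of least depth. These paths form a tree of depth at most $r$ that meets $P$ exactly in its leaves. The leaves are more than $2N$ apart along $P$, again by Observation~\ref{obs:interval}.

As this tree has many leaves, some vertex $x$ has many children in it. So there are $N+2$ paths from $x$ to $P$ that have the same length $j_0$, share only $x$, and meet $P$ only in their ends. Call them {\it legs}, and call their ends on $P$ {\it feet}. Discard the two legs with the outermost feet.

Let $j=\min\{j_0,N\}$. Form a graph $\Phi$ from an arbitrarily long path by joining a new vertex $x'$ to every $N$-th vertex with a leg of length $j$. Then $\Phi$ has radius at most $2N$. Let $F$ be a subgraph of $\Phi$ on at most $N$ vertices. Each component of $F-x'$ meets at most one leg. If $j<j_0$, then a component that contains a foot has no edge to $x'$ in $F$.

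We map $x'$ to $x$ and place each component at its own leg of $G$, or on the part of $P$ next to the foot of that leg. We align it with the foot if it contains one, and with $x$ if it lies within a leg and contains no foot. This embeds $F$ in $G$. Hence $\Phi$ is $\F$-subgraph-free. \qed
\end{proof}

We can now prove Theorem~\ref{thm:approx}(i). Apply Theorem~\ref{thm:radius} for $r=0,\ldots,2N$. If $\Rad_{2N}(\F)$ has bounded treedepth, then $d_{\td}(\F)=\infty$ by Lemma~\ref{lem:cutoff} and~\eqref{eq:sandwich}. Otherwise return the largest $r$ for which $\Rad_r(\F)$ has bounded treedepth. By~\eqref{eq:sandwich}, treedepth is bounded on $\Diam_r(\F)$ and unbounded on $\Diam_{2r+2}(\F)$. Thus $r\leq d_{\td}(\F)\leq 2r+1$.

\section{Conclusions}

For finite sets of forbidden subgraphs, the diameter threshold cannot be computed for any of the four parameters, while for treedepth it can be computed within a factor of~$2$. Three questions remain open.

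First, our algorithm is for treedepth only. The proof of Lemma~\ref{lem:pieces} compares many configurations of bounded size. This suits paths, but a subdivided wall of given height can be arbitrarily large. Does Theorem~\ref{thm:radius} hold for pathwidth and treewidth?

Second, where between $4/3$ and $2$ does the best computable approximation factor for $d_{\td}$ lie?

Third, the set $\F_0$ in Theorem~\ref{thm:undec} is fixed but very large. In particular, our results do not settle the classification for a single forbidden subgraph at diameters $2$ and $3$, which was left open in~\cite{DEKOP25}. What is the least number of forbidden subgraphs for which boundedness of width at diameter~$2$ is undecidable?

\end{document}
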